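\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[OT2,T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\DeclareMathSymbol{\Be}{\mathalpha}{cyrletters}{"42}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ol}{\overline}
\newcommand{\tZ}{\widetilde{Z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\divisor}{div}
\newcommand{\Brnr}{{\Br_{\mathrm{nr}}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
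\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[0-cycles on generalised Kummer varieties]{A short proof of a local-global principle for 0-cycles on generalised Kummer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Zero cycles, Hasse principle, Kummer varieties, descent, moving lemma}
\subjclass[2020]{Primary: 14G12; Secondary: 11G10, 14C25}

\begin{document}

\begin{abstract}
Balestrieri, Greven, Newton, Sankar, Santicola and Trip proved that, if the relevant Tate--Shafarevich groups are finite, a refined obstruction accounts for every failure of the Hasse principle for 0-cycles on a generalised Kummer variety. They deduced this from Manin's theorem on torsors under abelian varieties by establishing a theorem on the growth of Mordell--Weil ranks. We deduce it from Manin's theorem by subtracting a principal divisor on a curve. The same curve gives a short proof of their theorem on ranks, and we also recover their result on weak approximation.
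\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a number field with set of places $\Omega$, and let $X$ be a smooth, geometrically integral variety over $k$. The set $Z_0^\delta(X)$ of 0-cycles of degree $\delta$ on $X$ sits inside
\[
Z_{0,\Omega}^\delta(X):=\prod_{v\in\Omega}Z_0^\delta(X_{k_v}).
\]
The Hasse principle asks whether the first set is non-empty as soon as the second is, and weak approximation asks whether it is dense. Both can fail, and one tries to account for the failures by an intermediate set, defined using the Brauer group \cite{Man71,CT95} or descent \cite{BB24}. Balestrieri, Greven, Newton, Sankar, Santicola and Trip \cite{BGN} introduced \emph{refined} obstruction sets, which are generated by the norms of unobstructed local points over finite extensions of $k$. The purpose of this note is to give a short proof of their main theorem.

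That theorem concerns a generalised Kummer variety $X$. This is a desingularisation of $Y/G$, where $Y$ is a torsor under an abelian variety $A$ and $G$ is a finite cyclic group acting compatibly on $A$ and $Y$. The action is free on an open subset $V\subset Y$ with finite complement, and it gives a $G$-torsor $f\colon V\to U$ over a dense open subset $U\subset X$. The refined obstruction set $\tZ^\delta_{0,\Omega}(U)^{f,\cB}$ is built from local points on the twists of $V$ that are orthogonal to a group $\cB$ of Brauer classes. Here $\cB$ is either the unramified Brauer group $\Brnr$ or one of three groups $\Be_{Ma},\Be_{Cr},\Be_{Sk}$ of locally constant classes. The definitions are recalled in Sections~\ref{sec:prelim} and~\ref{sec:kummer}. The hypothesis of the theorem is that
\begin{equation}\label{eq:F}\tag{F}
\Sha(A_L^\sigma)\text{ is finite for all finite extensions $L/k$ and all $\sigma\in\HH^1(L,G)$.}
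\end{equation}

\begin{theorem}[{\cite[Theorems 1.2 and 7.4]{BGN}}]\label{thm:hasse}
Let $X$ be a generalised Kummer variety over $k$ for which \eqref{eq:F} holds. For every $\delta\in\Z$ and every $\cB\in\{\Be_{Ma},\Be_{Cr},\Be_{Sk},\Brnr\}$,
\[
Z_0^\delta(X)=\emptyset\iff Z_0^\delta(U)=\emptyset\iff \tZ^\delta_{0,\Omega}(U)^{f,\cB}=\emptyset .
\]
\end{theorem}

As in \cite{BGN}, the starting point is a classical theorem of Manin (Theorem~\ref{thm:manin}), which produces an $L$-point on each unobstructed twist $Y_L^\sigma$. The difficulty is that this point, and indeed every $L$-point, may lie outside $V_L^\sigma$, and then it has no image in $U$.

In \cite{BGN} this is overcome by finding a point of $V_L^\sigma$ over an extension of $L$, whose degree must be controlled so as to preserve a greatest common divisor. The extension is supplied by a theorem on rank jumps for abelian varieties. The proof of that theorem \cite[\S 8]{BGN} uses the strong Bertini theorem of D\'iaz and Harbater, Hilbert irreducibility, Faltings's theorem, and two results of Mendes da Costa, one on ranks of elliptic curves and one on fields generated by division points.

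Our observation is that no new point is required. A 0-cycle of degree $1$ on $V_L^\sigma$ is enough, since it pushes forward to a 0-cycle of degree $[L:k]$ on $U$. To find one, draw a curve through Manin's point and subtract the divisor of a function with a simple zero there. This step is purely geometric and works over any field of characteristic zero. It replaces the theorem on rank jumps, all of its inputs, and the adjustment of degrees. Manin's theorem is left as the only substantial result that we quote for Theorem~\ref{thm:hasse}.

\begin{remark}
The geometric step is the easiest case of the moving lemma, and it is well known; see Colliot-Th\'el\`ene \cite[p.~599]{CT05} and Gabber--Liu--Lorenzini \cite[\S 6]{GLL13}. We prove it in full in Lemma~\ref{lem:move}. Schmidt's version for Suslin homology \cite{Sch07} is already quoted in \cite[Lemma 6.5]{BGN}, where it serves to compare $U$ with $X$. What is new here is its application to $V_L^\sigma\subset Y_L^\sigma$, so that one lemma yields both equivalences in Theorem~\ref{thm:hasse}.

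One could also shorten \cite{BGN} by quoting other existence theorems for points of large degree, namely the theorem of Choi and Im on rank growth \cite[Theorem 1.5]{CI} or the density result of Viray and Vogt \cite[Proposition B.0.1]{VV}. These are arithmetic statements resting on Hilbert irreducibility, and our proof needs neither.
\end{remark}

Two companions of Theorem~\ref{thm:hasse} in \cite{BGN} can be obtained with the help of the same lemma. They play no part in the proof of Theorem~\ref{thm:hasse}. For the first, our argument follows the strategy of \cite[\S 7.1]{BGN}.

\begin{theorem}[{\cite[Theorem 1.6]{BGN}}]\label{thm:wa}
Let $X$ be a generalised Kummer variety over $k$ for which \eqref{eq:F} holds, and let $\delta\in\Z$. The sets $Z_0^\delta(X)$, $Z_0^\delta(U)$ and $\tZ^\delta_{0,\Omega}(U)^{f,\Brnr}$ have the same closure in $Z^\delta_{0,\Omega}(X)$ for the weak approximation topology.
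\end{theorem}

The second is the theorem on rank jumps itself.

\begin{theorem}\label{thm:rank}
Let $A$ be a non-zero abelian variety over $k$. For every sufficiently large integer $d$, infinitely many extensions $L/k$ of degree $d$ satisfy $\rk A(L)>\rk A(k)$.
\end{theorem}

\begin{remark}
For prime $d$ this is \cite[Theorem 1.4]{BGN}. For general $d$ it is contained in \cite[Theorem 1.5]{CI}, which is proved using N\'eron specialisation. We combine Hilbert irreducibility with Northcott's theorem, as Berg, Fu, Gazaki, Porzio, Rawson and Vogt do for elliptic curves in \cite[\S 2]{BFG}.
\end{remark}

\subsection{Outline of the paper}
Section~\ref{sec:prelim} recalls norms of local points and Manin's theorem. Section~\ref{sec:move} proves the geometric lemma, and Section~\ref{sec:kummer} defines the varieties and their obstruction sets. Theorem~\ref{thm:hasse} is proved in Section~\ref{sec:hasse}, and a reader interested only in that theorem may stop there. Theorems~\ref{thm:wa} and~\ref{thm:rank} are proved in Sections~\ref{sec:wa} and~\ref{sec:rank}.

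\subsection{Notation and conventions}
Varieties are separated and of finite type over a field. For a variety $Z$ over a field $K$ with algebraic closure $\ol K$, we put $\ol Z=Z_{\ol K}$. The group of 0-cycles is $Z_0(Z)$, and its quotient by rational equivalence is $\CH_0(Z)$. If $K$ is a number field, then $Z(K_\Omega)=\prod_w Z(K_w)$, where $w$ runs over all places of $K$. The letter $L$ always denotes a finite extension of $k$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Pushforwards and norms}
A morphism $p\colon Z'\to Z$ of varieties over a field $K$ induces a degree-preserving homomorphism $p_*\colon Z_0(Z')\to Z_0(Z)$, given on closed points by $x\mapsto[K(x):K(p(x))]\,p(x)$. Regarding an $L$-variety as a $k$-variety multiplies degrees by $[L:k]$. Hence, if $Z'$ is an $L$-variety with a $k$-morphism to a $k$-variety $Z$, then
\begin{equation}\label{eq:push}
Z_0^1(Z')\neq\emptyset\ \Longrightarrow\ Z_0^{[L:k]}(Z)\neq\emptyset,
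\end{equation}
where the degree on the left is taken over $L$.

For a $k$-variety $Z$, let $Z_{0,\Omega}(Z)$ be the group $\bigsqcup_{\delta}Z^\delta_{0,\Omega}(Z)$. Let $u=(u_w)_w\in Z(L_\Omega)$. If $w$ lies over $v\in\Omega$, then $u_w$ is a morphism $\Spec L_w\to Z_{k_v}$. The \emph{norm} of $u$ is
\[
N^\Omega_{L/k}(u):=\Bigl(\sum_{w\mid v}(u_w)_*[\Spec L_w]\Bigr)_{v\in\Omega}\in Z_{0,\Omega}(Z).
\]
Since $L\otimes_kk_v=\prod_{w\mid v}L_w$, the norm has degree $[L:k]$, and for $u\in Z(L)$ it is the global 0-cycle $u_*[\Spec L]$.

\subsection{Locally constant Brauer classes}\label{sec:brauer}
Let $Z$ be a smooth, proper, geometrically integral variety over a number field $K$, or the complement in such a variety of a closed subset of codimension at least two. Removing such a subset changes neither the units nor the Picard group of $\ol Z$. Put $\Br_1(Z)=\ker(\Br(Z)\to\Br(\ol Z))$, and consider the natural maps
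\[
\Br_1(Z)\xrightarrow{\ r\ }\HH^1(K,\Pic\ol Z)\xleftarrow{\ i_*\ }\HH^1(K,\Pic^0\ol Z).
\]
In the notation of \cite[\S 5]{BGN}, the group $\Be_{Sk}(Z)$ consists of the classes in $\Br_1(Z)$ that become constant over every completion of $K$, and
\[
\Be_{Cr}(Z)=\Be_{Sk}(Z)\cap r^{-1}(\im i_*),\qquad
\Be_{Ma}(Z)=r^{-1}\bigl(i_*\Sha(K,\Pic^0\ol Z)\bigr).
\]
The group $\Brnr(Z)$ is the Brauer group of a smooth compactification. Locally constant classes are unramified \cite[(6.1.4)]{San81}, so
\begin{equation}\label{eq:chain}
\Be_{Ma}(Z)\subset\Be_{Cr}(Z)\subset\Be_{Sk}(Z)\subset\Brnr(Z).
\end{equation}
From now on $\cB$ stands for any one of these four groups. We write $Z(K_\Omega)^\cB$ for the set of $(z_w)_w\in Z(K_\Omega)$ such that $\sum_w\operatorname{inv}_w\alpha(z_w)=0$ for all $\alpha\in\cB(Z)$. By global reciprocity it contains $Z(K)$.

\begin{theorem}[{Manin \cite[Th\'eor\`eme 6]{Man71}; see also \cite[\S 6.2]{Sko01}}]\label{thm:manin}
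Let $Y$ be a torsor under an abelian variety $A$ over a number field $K$. If $\Sha(A)$ is finite and $Y(K_\Omega)^{\Be_{Ma}}\neq\emptyset$, then $Y(K)\neq\emptyset$.
\end{theorem}

\section{Moving a rational point into an open subset}\label{sec:move}

\begin{lemma}\label{lem:move}
Let $Z$ be a smooth, proper, integral variety of dimension $n\geq1$ over a field $K$ of characteristic zero. Let $Z^\circ\subset Z$ be a dense open subset and let $x\in Z(K)$.
\begin{enumerate}[(i)]
\item There are a smooth, projective, integral curve $C$ over $K$, a point $c\in C(K)$ and a morphism $\nu\colon C\to Z$ with $\nu(c)=x$, such that $\nu$ restricts to an immersion $C^\circ\hookrightarrow Z^\circ$ on a dense open subset $C^\circ\subset C$.
\item There is a 0-cycle of degree $1$ on $Z^\circ$ that is rationally equivalent to $x$ on $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Local parameters at $x$ define an \'etale morphism $\pi\colon W\to\A^n_K$ on an open neighbourhood $W$ of $x$, with $\pi(x)=0$. The closure $E$ of $\pi(W\setminus Z^\circ)$ has dimension less than $n$. As $K$ is infinite, some $K$-line $\Lambda$ through $0$ is not contained in $E$. The scheme $\pi^{-1}(\Lambda)$ is \'etale over $\Lambda$, so its connected component $C'$ through $x$ is a smooth integral curve. The image of $C'$ is open in $\Lambda$, so it is not contained in the finite set $\Lambda\cap E$. Thus $C^\circ:=C'\cap Z^\circ$ is non-empty. Let $C$ be the smooth completion of $C'$ and let $c=x\in C'(K)$. Since $Z$ is proper, the inclusion $C'\subset Z$ extends to a morphism $\nu\colon C\to Z$.

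(ii) The set $\Sigma=C\setminus C^\circ$ is finite. The Chinese remainder theorem, applied on an affine open subset containing $\Sigma\cup\{c\}$, gives a function $h\in K(C)^\times$ of order $1$ at $c$ and of order $0$ at each point of $\Sigma\setminus\{c\}$. The divisor $D=c-\divisor(h)$ has degree $1$ and is supported on $C^\circ$. The 0-cycle $\nu_*D$ has the required properties.
\end{proof}

\section{Generalised Kummer varieties and their obstruction sets}\label{sec:kummer}

We use the definitions of \cite[\S 6]{BGN}. Let $A$ be an abelian variety over $k$ with $\dim A\geq2$. Let $G=\langle\varphi\rangle$ be a non-trivial finite cyclic group of $k$-automorphisms of $A$ such that $\ker(1-g)$ is finite for all $g\neq1$ in $G$. A $k$-torsor $T$ under $\ker(1-\varphi)$ determines the $A$-torsor
\[
Y=(A\times_kT)/\ker(1-\varphi).
\]
The group $G$ acts on $Y$ through the first factor, and the action map $A\times_k Y\to Y$ is $G$-equivariant. Let $V\subset Y$ be the complement of the finitely many points with non-trivial stabiliser. The quotient map $f\colon V\to U:=V/G$ is a $G$-torsor.

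\begin{definition}
Any desingularisation $X$ of $Y/G$ is called a \emph{generalised Kummer variety}. It is smooth, proper and geometrically integral, and it contains $U$ as a dense open subset.
\end{definition}

Twisting by $\sigma\in\HH^1(L,G)$ gives $L$-varieties $A_L^\sigma$, $Y_L^\sigma$, $V_L^\sigma$ and a morphism $f_L^\sigma\colon V_L^\sigma\to U_L$. By equivariance, $Y_L^\sigma$ is a torsor under the abelian variety $A_L^\sigma$, and $V_L^\sigma$ is open in $Y_L^\sigma$ with finite complement. A point $u\in U(L)$ lifts to the twist of $V_L$ by the class of the fibre $f^{-1}(u)$; see \cite[Chapter 2]{Sko01}. Hence
\begin{equation}\label{eq:descent}
U(L)=\bigcup_{\sigma\in\HH^1(L,G)}f_L^\sigma\bigl(V_L^\sigma(L)\bigr).
\end{equation}
The map $r$ of Section~\ref{sec:brauer} is functorial, so restriction sends $\Be_{Ma}(Y_L^\sigma)$ into $\Be_{Ma}(V_L^\sigma)$. Together with \eqref{eq:chain}, this gives
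\begin{equation}\label{eq:sandwich}
V_L^\sigma(L)\subset V_L^\sigma(L_\Omega)^{\cB}\subset Y_L^\sigma(L_\Omega)^{\Be_{Ma}}.
\end{equation}

\begin{definition}\label{def:refined}
The \emph{refined obstruction set} $\tZ_{0,\Omega}(U)^{f,\cB}$ is the subgroup of $Z_{0,\Omega}(U)$ generated by the elements
\[
z(y):=N^\Omega_{L/k}\bigl(f_L^\sigma(y)\bigr),\qquad
L/k\text{ finite},\quad\sigma\in\HH^1(L,G),\quad y\in V_L^\sigma(L_\Omega)^\cB .
\]
Its subset of elements of degree $\delta$ is denoted by $\tZ^\delta_{0,\Omega}(U)^{f,\cB}$.
\end{definition}

This is the definition in \cite[\S 6.1]{BGN}, with the recombining map written out on generators. The generator $z(y)$ has degree $[L:k]$.

\section{Local-global principles for 0-cycles}

We keep the notation of Section~\ref{sec:kummer} and assume \eqref{eq:F}.

\subsection{Hasse principle}\label{sec:hasse}

\begin{proof}[Proof of Theorem~\ref{thm:hasse}]
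Let $I_X$, $I_U$ and $\widetilde I$ be the images in $\Z$ of the groups $Z_0(X)$, $Z_0(U)$ and $\tZ_{0,\Omega}(U)^{f,\cB}$ under the degree map. The theorem says that $I_X=I_U=\widetilde I$. We check each inclusion on generators.

A closed point of $U$ with residue field $L$ is a closed point of $X$. By \eqref{eq:descent} it also lifts to some $V_L^\sigma(L)$, so $[L:k]\in\widetilde I$ by \eqref{eq:sandwich}. Thus $I_U\subset I_X$ and $I_U\subset\widetilde I$.

A closed point of $X$ with residue field $L$ gives an $L$-point of $X_L$. By Lemma~\ref{lem:move}(ii), there is a 0-cycle of degree $1$ on $U_L$. Applying \eqref{eq:push} to $U_L\to U$ gives $[L:k]\in I_U$. Thus $I_X\subset I_U$.

Finally, suppose that $V_L^\sigma(L_\Omega)^\cB\neq\emptyset$. By \eqref{eq:sandwich}, \eqref{eq:F} and Theorem~\ref{thm:manin}, the torsor $Y_L^\sigma$ has an $L$-point. By Lemma~\ref{lem:move}(ii), there is a 0-cycle of degree $1$ on $V_L^\sigma$. Applying \eqref{eq:push} to $V_L^\sigma\to U_L\to U$ gives $[L:k]\in I_U$. Thus $\widetilde I\subset I_U$.
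\end{proof}

\begin{remark}
The statement of \cite[Theorem 7.4]{BGN} has a fourth equivalent condition, the emptiness of the closure of $\tZ^\delta_{0,\Omega}(U)^{f,\cB}$. It is covered as well, since a set is empty exactly when its closure is.
\end{remark}

\begin{remark}
The proof uses only \eqref{eq:descent}, \eqref{eq:sandwich} and the density of the open subsets $U\subset X$ and $V\subset Y$. It therefore applies to any finite $k$-group $G$ that acts on a torsor $Y$ under an abelian variety and acts freely on a dense open subset $V$. One takes $A_L^\sigma$ to be the Albanese variety of $Y_L^\sigma$, and $\cB(V_L^\sigma)$ to be any subgroup of $\Br(Y_L^\sigma)$ containing $\Be_{Ma}(Y_L^\sigma)$. The case $V=Y$, which includes bielliptic surfaces, is \cite[Theorem 1.7(i)]{BGN}.
\end{remark}

\subsection{Weak approximation}\label{sec:wa}

The weak approximation topology is defined in \cite[\S 4]{BGN} for quasi-projective varieties, so here $X$ is projective. A basis of neighbourhoods of $0$ in $Z_{0,\Omega}(X)$ is then given by the subgroups
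\[
\mathcal A_{n,S}=\{(z_v)_v : z_v\text{ vanishes in }\CH_0(X_{k_v})/n\text{ for all }v\in S\},
\]
where $n\geq1$ and $S\subset\Omega$ is finite. We quote two results, both of which also underlie the proof in \cite{BGN}.
\begin{enumerate}[(a)]
\item For every place $w$ of $L$ and every $n\geq1$, the map $X(L_w)\to\CH_0(X_{L_w})/n$ is locally constant (Wittenberg \cite[Lemme 1.8]{Wit12}; see also \cite[Proposition 4.4]{BB24}).
\item Let $Y'$ be a torsor under an abelian variety over $L$ with finite Tate--Shafarevich group, and let $(y_w)_w\in Y'(L_\Omega)$ be orthogonal to $\Br(Y')$. Then there are points of $Y'(L)$ that are arbitrarily close to $y_w$ at any given finite set of finite places, and that lie in the connected component of $y_w$ in $Y'(L_w)$ at each archimedean place. This is Wang's theorem \cite{Wan96}, applied after trivialising $Y'$ by Theorem~\ref{thm:manin}; see also \cite[\S 6.2]{Sko01}.
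\end{enumerate}
The passage to connected components in (b) is omitted in \cite[Theorem 5.2(i)]{BGN}. It is necessary, for instance when $Y'(L)$ is finite, and the proof below allows for it.

\begin{proof}[Proof of Theorem~\ref{thm:wa}]
Apply Lemma~\ref{lem:move}(ii) to $U_L\subset X_L$ and push forward along $X_L\to X$. This shows that every closed point of $X$, and so every 0-cycle, is rationally equivalent to a 0-cycle on $U$ of the same degree. Hence $Z_0^\delta(X)$ and $Z_0^\delta(U)$ have the same closure. By \eqref{eq:descent}, every closed point of $U$ equals $z(P)$ for some $P\in V_L^\sigma(L)$, so $Z_0^\delta(U)\subset\tZ^\delta_{0,\Omega}(U)^{f,\Brnr}$.

It remains to show that this inclusion is dense. Fix $n$ and $S$, where we may assume that $S$ contains a finite place. By linearity it suffices, given $y\in V_L^\sigma(L_\Omega)^{\Brnr}$, to find $P\in V_L^\sigma(L)$ with $z(P)-z(y)\in\mathcal A_{n,S}$. Indeed, $z(P)$ is then a global 0-cycle on $U$ of the same degree as $z(y)$. For $w\mid v$ with $v\in S$, the composite
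\[
\theta_w\colon V_L^\sigma(L_w)\xrightarrow{\ f_L^\sigma\ }X(L_w)\longrightarrow\CH_0(X_{L_w})/n\longrightarrow\CH_0(X_{k_v})/n
\]
is locally constant by (a). We want $\theta_w(P)=\theta_w(y_w)$ for all these $w$.

Since $\Brnr(V_L^\sigma)=\Br(Y_L^\sigma)$, we may apply (b). It gives $P\in Y_L^\sigma(L)$ lying in the open set $\theta_w^{-1}(\theta_w(y_w))$ for each finite $w$ above $S$, and in the component of $y_w$ for each archimedean $w$. The first condition forces $P\in V_L^\sigma(L)$. A connected manifold of dimension at least two stays connected when finitely many points are removed. So for archimedean $w$ above $S$, the points $P$ and $y_w$ lie in the same component of $V_L^\sigma(L_w)$, and again $\theta_w(P)=\theta_w(y_w)$.
\end{proof}

\section{Rank jumps: proof of Theorem~\ref{thm:rank}}\label{sec:rank}

In this section $A$ is any non-zero abelian variety over $k$, and all extensions of $k$ lie in $\ol k$. The following standard height argument takes the place of \cite[Lemma 8.5]{BGN}. For the properties of heights that it uses, see \cite[Part B]{HS00}.

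\begin{lemma}\label{lem:height}
Let $d\geq1$. There is a finite extension $F/k$ such that $A(F)$ contains every $P\in A(\ol k)$ that has degree at most $d$ over $k$ and has a positive multiple in $A(k)$.
\end{lemma}

\begin{proof}
Let $\|\cdot\|$ be the square root of the N\'eron--Tate height attached to a symmetric ample line bundle. It is a seminorm on $A(\ol k)$. Let $P_1,\dots,P_s$ generate $A(k)$, and suppose that $mP=\sum a_iP_i$ with $m\geq1$. Write $a_i=mq_i+b_i$ with $0\leq b_i<m$, and put $Q=P-\sum q_iP_i$. Then $k(Q)=k(P)$ and $mQ=\sum b_iP_i$, so $\|Q\|\leq\sum\|P_i\|$. Thus $Q$ has bounded degree and bounded height. By Northcott's theorem there are only finitely many such $Q$. Take $F$ to be the compositum of their fields of definition.
\end{proof}

We use Hilbert's irreducibility theorem in the following form \cite[Chapter 9]{Ser97}. If $C$ is a smooth, projective, geometrically integral curve over $k$, if $t\colon C\to\PP^1_k$ is finite and if $F/k$ is a finite extension, then $t^{-1}(a)\times_kF$ is the spectrum of a field for infinitely many $a\in k$.

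\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Take $C$, $c$, $\nu$ and $C^\circ$ from Lemma~\ref{lem:move}(i), with $Z=Z^\circ=A$ and $x=0$. The curve $C$ is geometrically integral, because it is smooth and connected and has a rational point. Let $\gamma$ be its genus and let $d\geq\max(2\gamma,2)$. Riemann--Roch gives a function with polar divisor exactly $dc$, hence a morphism $t\colon C\to\PP^1_k$ of degree $d$.

Suppose that the rank of $A$ grows in only finitely many extensions of degree $d$, and enlarge the field $F$ of Lemma~\ref{lem:height} to contain them all. Choose $a\in k$ such that $t^{-1}(a)$ is contained in $C^\circ$ and $t^{-1}(a)\times_kF$ is the spectrum of a field. As $\nu$ is an immersion on $C^\circ$, a geometric point of this fibre maps to a point $P\in A(\ol k)$ with
\[
[k(P):k]=[F(P):F]=d\geq2 .
\]
In particular $k(P)\not\subset F$. By Lemma~\ref{lem:height}, no positive multiple of $P$ lies in $A(k)$, so $\rk A(k(P))>\rk A(k)$. The choice of $F$ now gives $k(P)\subset F$, a contradiction.
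\end{proof}

\end{document}
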